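\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\db{\operatorname{D^b}}
\def\ds{\operatorname{D_{sg}}}
\def\ge{\geqslant}
\def\h{\operatorname{H}}
\def\le{\leqslant}
\def\mod{\operatorname{mod}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\Tor{\operatorname{Tor}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\ZZ{\mathbb{Z}}
\begin{document}
\title[DHKK complexities for singularity categories and Koszul homology]{DHKK complexities for singularity categories\\
and Koszul homology of prime ideals}
\author{Claude}
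\date{Autonomous unpublished manuscript}
\begin{abstract}
For a commutative noetherian ring $R$, let $\Delta(R)$ be the set of real numbers $t$ at which the complexity $\delta_t(G,X)$ of Dimitrov, Haiden, Katzarkov and Kontsevich is nonzero for some generator $G$ and some object $X$ of the singularity category of $R$.
Araya, Iima and Takahashi showed that $\Delta(R)$ is bounded for six classes of rings.
We give a short elementary proof that it is bounded for every $R$.
The proof is a noetherian induction whose inductive step uses a single Koszul complex.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Suppose that $G$ is a {\em generator} of a triangulated category $\T$, meaning that no proper thick subcategory contains $G$.
Every object $X$ of $\T$ is then a direct summand of an iterated extension of shifts of $G$.
Giving the shift $G[n]$ the weight $e^{nt}$ and taking the infimum of the total weight, Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} obtain a number $\delta_t(G,X)\ge0$ for each $t\in\R$, the {\em DHKK complexity}; see Definition \ref{def}.

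This paper concerns the {\em singularity category} $\ds(R)$ of a commutative noetherian ring $R$, that is, the bounded derived category of finitely generated $R$-modules modulo the perfect complexes.
Following \cite{AIT}, put
$$
\Delta(R)=\{t\in\R\mid\text{there are a generator $G$ and an object $X$ of $\ds(R)$ with $\delta_t(G,X)\ne0$}\}.
$$
Interest in this set comes from a conjecture of Takahashi \cite{delta}, recorded as \cite[Conjecture 1.1]{AIT}.

\begin{conj}[Takahashi]\label{conj}
The set $\Delta(R)$ contains no nonzero number.
\end{conj}

For a local ring with an isolated singularity, Takahashi \cite{delta} bounds $\Delta(R)$ in terms of the Koszul homology of the maximal ideal, and confirms the conjecture if the ring is moreover a complete intersection.
Boundedness is extended to further rings by the main theorem of Araya, Iima and Takahashi \cite[Theorem 1.3]{AIT}, whose last four cases are gathered in (c) below.

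\begin{thm}[Araya--Iima--Takahashi]\label{old}
Each of the following conditions forces $\Delta(R)$ to be bounded.
\begin{enumerate}[\rm(a)]
\item
$R$ is local and regular on its punctured spectrum.
\item
$R$ is semilocal and $\dim R\le1$.
\item
$R$ is a two-dimensional semilocal J-0 domain or a finite-dimensional J-2 ring; in addition, $R$ is either Gorenstein, or Cohen--Macaulay local with a canonical module and a Gorenstein punctured spectrum.
\end{enumerate}
\end{thm}

A ring is J-0 if its regular locus has nonempty interior, and J-2 if all algebras of finite type over it have open regular loci.
Our purpose is to give a simpler proof of Theorem \ref{old}.
The proof uses none of the conditions (a)--(c), so it yields the following.

\begin{thm}\label{main}
For every commutative noetherian ring $R$, the set $\Delta(R)$ is bounded.
\end{thm}

Here is the idea.
The Koszul complex on generators of a prime ideal $\p$ is zero in $\ds(R)$, so each of its homology modules can be built from shifts of the others.
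By noetherian induction we may ignore torsion $R/\p$-modules, and then these homology modules behave like free $R/\p$-modules.
This gives inequalities
$$
\delta_t(G,R/\p)\le f(t)\,\delta_t(G,R/\p).
$$
For the lowest homology the factor $f(t)$ tends to $0$ as $t\to-\infty$, and for the highest homology of positive rank it tends to $0$ as $t\to+\infty$.
Hence $\delta_t(G,R/\p)=0$ when $|t|$ is large.

In \cite{AIT}, case (a) is quoted from \cite{delta}, and the other cases rest on a theorem building all high syzygies from one module by extensions and direct summands \cite[Theorem 1.5]{AIT}.
The upper bound then needs separate arguments, which in case (c) go through canonical duality for maximal Cohen--Macaulay modules.
The present proof needs no such duality, and it neither uses nor reproves the theorem on syzygies.
Its closest predecessor is \cite{delta}: the idea of estimating complexities by a Koszul complex, there that of the maximal ideal, is Takahashi's.
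Induction through prime filtrations is standard, and is used to study generation in \cite{IT,S}.
What is added here is that the Koszul estimate works at every prime ideal once the larger primes have been dealt with, so that no particular generator has to be constructed.

Section 2 contains the formal properties of complexities that we need, with proofs.
In Section 3 we carry out the induction and deduce Theorem \ref{main}.
We close with artinian local rings for which $\Delta(R)=[-\log c,0]$, where $c$ is any positive integer.
They show that no bound is valid for all rings at once, and that Conjecture \ref{conj} is false in general.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subadditivity of DHKK complexities in a triangulated category}

This section recalls the definition of the complexity and proves one lemma about it.

\begin{setup}
In this section $\T$ is an arbitrary triangulated category.
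Subcategories are always full and closed under isomorphisms.
A triangulated subcategory is {\em thick} if it is closed under direct summands.
For subcategories $\X$ and $\Y$, let $\X\star\Y$ consist of the middle terms of the exact triangles $X\to E\to Y\rightsquigarrow$ with $X\in\X$ and $Y\in\Y$.
The operation $\star$ is associative by the octahedral axiom \cite[Lemme 1.3.10]{BBD}.
In a $\star$-product an object stands for its isomorphism class, and the empty product consists of the zero objects.
\end{setup}

\begin{dfn}[Dimitrov--Haiden--Katzarkov--Kontsevich]\label{def}
For $G,X\in\T$ and $t\in\R$, set
$$
\textstyle
\delta_t(G,X)=\inf\left\{\sum_{i=1}^re^{n_it}\ \middle|\ \text{$X\oplus X'\in G[n_1]\star\cdots\star G[n_r]$ for some $X'\in\T$}\right\}\in[0,\infty],
$$
where $r\ge0$ and $n_1,\dots,n_r\in\ZZ$ vary.
As in \cite{AIT}, we write $\Delta(\T)$ for the set of those $t$ for which there is a generator $G$ such that $\delta_t(G,-)$ is not identically zero.
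Thus $\Delta(R)=\Delta(\ds(R))$.
\end{dfn}

The next lemma is essentially known; compare \cite[\S2.1]{DHKK}, \cite[\S2]{delta} and \cite[Lemma 2.7]{AIT}.

\begin{lem}\label{basic}
For a generator $G$ of $\T$, objects $X,Y,Z\in\T$ and $t\in\R$, the following hold.
\begin{enumerate}[\rm(1)]
\item
$\delta_t(G,0)=0$, $\ \delta_t(G,X)\le\delta_t(G,X\oplus Y)$, and $\delta_t(G,X[n])=e^{nt}\delta_t(G,X)$ for $n\in\ZZ$.
\item
If $X\to Y\to Z\rightsquigarrow$ is an exact triangle, then $\delta_t(G,Y)\le\delta_t(G,X)+\delta_t(G,Z)$.
\item
$\delta_t(G,X)$ is finite.
\item
If $\delta_t(G,G)=0$, then $t\notin\Delta(\T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is immediate from the definition.

(2) Suppose that $X\oplus X'\in G[n_1]\star\cdots\star G[n_r]$ and $Z\oplus Z'\in G[m_1]\star\cdots\star G[m_s]$.
Adding a split triangle to the given one produces an exact triangle $X\oplus X'\to Y\oplus X'\oplus Z'\to Z\oplus Z'\rightsquigarrow$.
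Its middle term lies in $G[n_1]\star\cdots\star G[n_r]\star G[m_1]\star\cdots\star G[m_s]$, so $\delta_t(G,Y)\le\sum_ie^{n_it}+\sum_je^{m_jt}$.
Now take infima.

(3) By (1) and (2), the objects on which $\delta_t(G,-)$ is finite form a thick subcategory.
It contains $G$, so it is $\T$.

(4) Choose a relation $G\oplus W\in G[n_1]\star\cdots\star G[n_r]$ with $\sum_ie^{n_it}<1$.
For any generator $G'$, assertions (1) and (2) give $\delta_t(G',G)\le(\sum_ie^{n_it})\,\delta_t(G',G)$, whence $\delta_t(G',G)=0$ by (3).
The objects on which $\delta_t(G',-)$ vanishes form a thick subcategory by (1) and (2).
It contains $G$, so it is $\T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of DHKK complexities and Koszul homology}

We now turn to the singularity category.

\begin{setup}
From now on $R$ is a commutative noetherian ring, modules are finitely generated, and $\db(\mod R)$ is their bounded derived category.
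Complexes are indexed homologically, so that $M[i]$ sits in degree $i$ for a module $M$.
If $\ds(R)$ has no generator, then $\Delta(R)$ is empty and there is nothing to prove.
We therefore fix a generator $G$ of $\ds(R)$ and abbreviate $\delta_t(G,X)$ to $\delta_t(X)$.
\end{setup}

The lemma below compares a complex with its homology, and the homology modules of a perfect complex with one another.

\begin{lem}\label{trunc}
Let $K\in\db(\mod R)$ and $t\in\R$, and put $H_i=\h_i(K)$.
\begin{enumerate}[\rm(1)]
\item
One has $\delta_t(K)\le\sum_ie^{it}\delta_t(H_i)$.
\item
If $K$ is perfect, then for every integer $j$ one has
$$
\delta_t(H_j)\le\sum_{i<j}e^{(i-j-1)t}\delta_t(H_i)+\sum_{i>j}e^{(i-j+1)t}\delta_t(H_i).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau_{\ge j}K$ and $\tau_{<j}K$ be the canonical truncations, which retain the homology of $K$ in the indicated degrees.
There are exact triangles
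$$
\tau_{\ge j+1}K\to\tau_{\ge j}K\to H_j[j]\rightsquigarrow,\qquad
\tau_{\ge j}K\to K\to\tau_{<j}K\rightsquigarrow.
$$

(1) Apply Lemma \ref{basic}(1)(2) to the first triangle for each $j$ in turn.

(2) Since $K\cong0$ in $\ds(R)$, the second triangle gives $\tau_{\ge j}K\cong(\tau_{<j}K)[-1]$ in $\ds(R)$.
Rotating the first triangle, we get an exact triangle $(\tau_{<j}K)[-1]\to H_j[j]\to(\tau_{\ge j+1}K)[1]\rightsquigarrow$.
Hence
$$
e^{jt}\delta_t(H_j)\le e^{-t}\delta_t(\tau_{<j}K)+e^t\delta_t(\tau_{\ge j+1}K),
$$
and it remains to apply (1) to the two truncations.
\end{proof}

Call a module $M$ {\em negligible} if $\delta_t(M)=0$ for $|t|\gg0$; the threshold may depend on $M$.
Extensions of negligible modules are negligible by Lemma \ref{basic}(2).
Recall that every module has a {\em prime filtration}, that is, a finite filtration whose factors have the form $R/\q$ with $\q$ prime \cite[Theorem 6.4]{M}.
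The following proposition is the heart of the proof.

\begin{prop}\label{key}
Every finitely generated $R$-module is negligible.
\end{prop}

\begin{proof}
Thanks to prime filtrations, it suffices to show that $A=R/\p$ is negligible for each prime ideal $\p$.
By noetherian induction we may assume that $R/\q$ is negligible for all primes $\q\supsetneq\p$.

Let $K$ be the Koszul complex over $R$ on a finite generating set of $\p$, and put $H_i=\h_i(K)$.
Then $K$ is perfect, $H_0=A$, and $\p H_i=0$ for all $i$ \cite[Proposition 1.6.5]{BH}.
Let $r_i$ be the rank of $H_i$ over the domain $A$.
Choosing $r_i$ elements of $H_i$ that are linearly independent over $A$, we get an exact sequence
$$
0\to A^{\oplus r_i}\to H_i\to C_i\to0
$$
with $\p C_i=0$ and $(C_i)_\p=0$.
Each factor $R/\q$ in a prime filtration of $C_i$ thus has $\q\supsetneq\p$, so $C_i$ is negligible.
Apply Lemma \ref{basic}(1)(2) to the triangles $A^{\oplus r_i}\to H_i\to C_i\rightsquigarrow$ and $C_i[-1]\to A^{\oplus r_i}\to H_i\rightsquigarrow$.
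As only finitely many $H_i$ are nonzero, we find that for $|t|\gg0$ and all $i$,
\begin{equation}\label{rank}
\delta_t(H_i)=\delta_t(A^{\oplus r_i})\le r_i\,\delta_t(A).
\end{equation}

Let $s$ be the largest index with $r_s>0$; it exists because $r_0=1$.
For $|t|\gg0$, \eqref{rank} shows that $\delta_t(H_i)=0$ for $i>s$, and that $\delta_t(A)\le\delta_t(H_s)$ since $A$ is a direct summand of $A^{\oplus r_s}$.
Lemma \ref{trunc}(2) with $j=0$ and with $j=s$, combined with \eqref{rank}, therefore gives for $|t|\gg0$
\begin{align*}
\delta_t(A)=\delta_t(H_0)&\le\Big(\sum_{i>0}r_ie^{(i+1)t}\Big)\,\delta_t(A),\\
\delta_t(A)\le\delta_t(H_s)&\le\Big(\sum_{i<s}r_ie^{(i-s-1)t}\Big)\,\delta_t(A).
\end{align*}
The first sum is less than $1$ for $t\ll0$, and the second is less than $1$ for $t\gg0$.
Since $\delta_t(A)$ is finite by Lemma \ref{basic}(3), it vanishes in both ranges.
Thus $A$ is negligible.
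\end{proof}

The theorems of the Introduction follow at once.

\begin{proof}[Proof of Theorems \ref{old} and \ref{main}]
Regard $G$ as an object of $\db(\mod R)$.
It has finitely many nonzero homology modules, and they are negligible by Proposition \ref{key}.
By Lemma \ref{trunc}(1) there is $b\ge0$ such that $\delta_t(G,G)=0$ whenever $|t|>b$.
Lemma \ref{basic}(4) gives $\Delta(R)\subseteq[-b,b]$.
This proves Theorem \ref{main}, of which Theorem \ref{old} is a special case.
\end{proof}

The rest of the paper is not needed for the proof.
The next example shows that $\Delta(R)$ can be an arbitrarily long interval.

\begin{ex}
Let $k$ be a field, $c\ge1$ an integer, and $R=k[x_1,\dots,x_c]/(x_1,\dots,x_c)^2$.
We claim that
$$
\Delta(R)=[-\log c,0].
$$
In particular, Conjecture \ref{conj} fails for $c\ge2$.

All modules have finite length, so we may take $G=k$.
The exact sequence $0\to k^{\oplus c}\to R\to k\to0$ gives $k\cong k^{\oplus c}[1]$ in $\ds(R)$, and hence $e^t\delta_t(k)\le\delta_t(k)\le ce^t\delta_t(k)$.
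If $t>0$ or $t<-\log c$, this forces $\delta_t(k)=0$, and $t\notin\Delta(R)$ by Lemma \ref{basic}(4).

For the converse, put $\beta(X)=\limsup_{j\to\infty}c^{-j}\dim_k\Tor_j^R(X,k)$ for $X\in\db(\mod R)$.
A morphism with perfect cone induces isomorphisms on $\Tor_j^R(-,k)$ for $j\gg0$, so $\beta(X)$ depends only on the isomorphism class of $X$ in $\ds(R)$.
Every exact triangle of $\ds(R)$ is isomorphic to the image of one in $\db(\mod R)$, so $\beta$ is subadditive on exact triangles.
Also $\beta(X)\le\beta(X\oplus Y)$, and $\beta(k[n])=c^{-n}$ because $\dim_k\Tor_j^R(k,k)=c^j$ for $j\ge0$.
Any relation $k\oplus W\in k[n_1]\star\cdots\star k[n_r]$ thus implies $1\le\sum_ic^{-n_i}$.
Let $-\log c\le t\le0$.
If $n_i\le0$ for some $i$, then $e^{n_it}\ge1$ for that $i$; otherwise $e^{n_it}\ge c^{-n_i}$ for all $i$.
In both cases $\sum_ie^{n_it}\ge1$.
Therefore $\delta_t(k,k)\ge1$, and $t\in\Delta(R)$.
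\end{ex}

\begin{rem}
For the rings in Theorem \ref{old}, generators of $\ds(R)$ were known to exist before \cite{AIT}, so the boundedness statement is not vacuous for them.
In case (a) the residue field is a generator; see \cite{S,kos}.
By \cite[Theorem 1.1]{IT}, a generator also exists whenever $R/\p$ is J-0 for all primes $\p$.
This covers (b) and (c), since there each domain $R/\p$ has finite spectrum, or has open regular locus, or is J-0 by hypothesis.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{9}
\bibitem{AIT}
{\sc T. Araya; K.-i. Iima; R. Takahashi}, Vanishing of DHKK complexities for singularity categories and generation of syzygy modules, preprint (2023), \texttt{arXiv:2310.15475}.
\bibitem{BBD}
{\sc A. A. Beilinson; J. Bernstein; P. Deligne}, Faisceaux pervers, {\em Ast\'erisque} {\bf 100} (1982).
\bibitem{BH}
{\sc W. Bruns; J. Herzog}, {\em Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1998.
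\bibitem{DHKK}
{\sc G. Dimitrov; F. Haiden; L. Katzarkov; M. Kontsevich}, Dynamical systems and categories, in: {\em The influence of Solomon Lefschetz in geometry and topology}, Contemp. Math. {\bf 621}, Amer. Math. Soc., 2014, 133--170.
\bibitem{IT}
{\sc S. B. Iyengar; R. Takahashi}, Openness of the regular locus and generators for module categories, {\em Acta Math. Vietnam.} {\bf 44} (2019), 207--212.
\bibitem{M}
{\sc H. Matsumura}, {\em Commutative ring theory}, Cambridge Studies in Advanced Mathematics {\bf 8}, Cambridge University Press, 1989.
\bibitem{S}
{\sc H. Schoutens}, Projective dimension and the singular locus, {\em Comm. Algebra} {\bf 31} (2003), 217--239.
\bibitem{kos}
{\sc R. Takahashi}, Reconstruction from Koszul homology and applications to module and derived categories, {\em Pacific J. Math.} {\bf 268} (2014), 231--248.
\bibitem{delta}
{\sc R. Takahashi}, Remarks on complexities and entropies for singularity categories, {\em C. R. Math. Acad. Sci. Paris} {\bf 361} (2023), 1611--1623.
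\end{thebibliography}
\end{document}
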